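# The exact complexity of safety, termination and boundedness for higher-order asynchronous programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Ganty and Majumdar proved that safety, termination and boundedness are EXPSPACE-complete for finite-data asynchronous programs with first-order recursive handlers. For higher-order handlers these problems are known to be decidable. We determine their complexity at every order. They remain EXPSPACE-complete at order 2, which includes handlers given by indexed grammars. They are co-2-NEXPTIME-complete at order 3. At each order $n\ge4$ they are $(n-1)$-EXPTIME-complete, and hence no harder than reachability in one sequential handler.

## 1. Introduction

An asynchronous program has a finite global state and an unordered buffer of pending calls. A scheduler repeatedly removes a call and runs its handler to completion. The handler may change the state and post further calls.

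### Previous results

Ganty and Majumdar [GM] treat handlers described by context-free grammars, that is, handlers of order 1. They show that safety, termination and boundedness are EXPSPACE-complete, and that fair termination is equivalent to Petri net reachability.

The fair termination part has since been settled. Petri net reachability is Ackermann-complete [LS, CO, Le], and fair termination is undecidable from order 2 on [MTZ].

For the other three problems, the best results I know beyond order 1 are these.

* Majumdar, Thinniyam and Zetzsche [MTZ] prove decidability at every order. Their algorithms use enumeration or downward closures and do not give complexity bounds.
* Mandel, Mascle and Zetzsche [MMZ] compute automata for downward closures of indexed languages in triply exponential time. Together with [MTZ, GM], this gives elementary algorithms at order 2. They also show that triply exponential size is necessary, so constructing these automata cannot give an EXPSPACE algorithm.
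* The available lower bounds are EXPSPACE [GM] and $(n-1)$-EXPTIME at order $n$. The latter already holds for sequential programs [En, KO].

### New results

**Theorem 1.** Fix $n\ge1$. For asynchronous programs of order $n$, each of safety, termination and boundedness is complete, under polynomial-time reductions, for the following class.

| Order | Complexity |
|---|---|
| $n=1$ | EXPSPACE (this is [GM]) |
| $n=2$ | EXPSPACE |
| $n=3$ | co-2-NEXPTIME |
| $n\ge4$ | $(n-1)$-EXPTIME |

The upper bounds for all $n\ge2$ and the lower bound for $n=3$ are new. Handlers are arbitrary simply typed recursion schemes. The syntactic restriction that is also called "safety" is not assumed.

The upper bounds rest on the *threshold problem*: given a grammar and a vector $v$, does some generated word have Parikh image at least $v$? Write $|v|$ for the sum of the entries of $v$, and let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

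**Theorem 2.** Fix $n\ge2$. For a word grammar of order $n$ and size $g$, and $K=2|v|+2$, the threshold problem can be decided

1. in nondeterministic space $2^{\mathrm{poly}(g)}\log^2K$ if $n=2$;
2. in nondeterministic time $K^{2^{\mathrm{poly}(g)}}$ if $n=3$;
3. in deterministic time $\exp_{n-3}\big(K^{2^{\mathrm{poly}(g)}}\big)$ if $n\ge4$.

Section 3 shows that doubly exponential thresholds suffice for verification. Intersecting the grammar with a counting automaton would then give only $(n+1)$-EXPTIME. Theorem 2, proved in Sections 4 and 5, removes this loss. Section 6 deduces the upper bounds, and Section 7 proves the lower bounds.

**Borrowed ideas.** Section 3 adapts Rackoff's induction [Ra]. Intersection types with productivity flags come from Parys [Pa1] and Clemente et al. [CPSW]. Section 5.3 is in the spirit of the bounded-index argument of [GM]. The obstacle in Section 5.4, long chains of functions that only rearrange arguments, also arises in [KIT]. Representing large counters by Boolean functions is standard; see [Jo].

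## 2. Definitions and cited results

*Sorts* are built from the ground sort $o$ by $\to$. We set $\mathrm{ord}(o)=0$ and $\mathrm{ord}(\kappa\to\kappa')=\max(\mathrm{ord}(\kappa)+1,\mathrm{ord}(\kappa'))$.

A *grammar* has finitely many sorted nonterminals, a start nonterminal $S:o$, and finitely many rules $F\,x_1\cdots x_r\to t$. Both sides are ground, and $t$ is an applicative term over terminals, nonterminals and the $x_i$. A nonterminal may have several rules or none. A grammar has *order $n$* if its nonterminals have order at most $n$. Its size includes its alphabet and its sorts.

A *word grammar* has terminals $a:o\to o$ for $a\in\Sigma$, and $\mathsf e:o$. It generates the words $a_1\cdots a_j$ such that $S$ rewrites, outermost first, to $a_1(\cdots(a_j\,\mathsf e))$. We write $\Psi$ for the Parikh map and $e_a$ for unit vectors.

A *sum grammar* has terminals $a:o$ for $a\in\Sigma$, a terminal $0:o$, and an infix terminal $+:o\to o\to o$. The values $⟦t⟧\subseteq\mathbb N^\Sigma$ of closed ground terms are the least sets satisfying
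$$⟦a⟧=\{e_a\},\quad ⟦0⟧=\{0\},\quad ⟦s+t⟧=⟦s⟧+⟦t⟧,\quad ⟦F\bar s⟧=\bigcup_{F\bar x\to t}⟦t[\bar s/\bar x]⟧ .$$
We use a ground nonterminal $\Omega$ without rules, and a choice operator $\sqcup$ with rules $x\sqcup y\to x$ and $x\sqcup y\to y$.

**From sums to words.** A sum grammar of order $m$ yields, in polynomial time, a word grammar of order $m+1$ with Parikh image $⟦S⟧$. Replace $o$ by $o\to o$, replace $0$ by the identity and $+$ by composition, add a last ground parameter to each rule, and start from $S\,\mathsf e$. The new grammar evaluates each sum from left to right.

**Programs.** As in [MTZ], an *asynchronous program of order $n$* consists of:

* a finite state set $D$ and an alphabet $\Sigma$ of handler names;
* an initial configuration $(d_0,\mu_0)\in D\times\mathbb N^\Sigma$, with $\mu_0$ in binary;
* for each *context* $c=(d,a,d')$, an order-$n$ word grammar for a language $L_c$.

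Its steps are $(d,\mu+e_a)\to(d',\mu+\Psi(x))$ for $x\in L_{(d,a,d')}$. *Safety* asks whether a given state $d_f\ne d_0$ is unreachable. *Termination* asks whether all runs are finite. *Boundedness* asks whether finitely many configurations are reachable.

Only the Parikh images of the $L_c$ matter. Indexed grammars are therefore covered at order 2 by the following translation to order-1 sum grammars. Let $A_f\,\bar x$ represent the nonterminal $A$ with top index $f$, where the parameter $x_B$ represents $B$ on the rest of the stack. A pop to $B$ returns $x_B$, a push of $f'$ calls $B_{f'}\,(C_f\bar x)_C$, and concatenation becomes $+$.

We use the following published results.

**F1** [AK]. For fixed $n\ge1$, an order-$n$ word grammar can be translated in polynomial time into an order-$(n-1)$ tree grammar whose frontiers, after dummy leaves are erased, form the same language. Reading branching as $+$ and dummy leaves as $0$ gives a sum grammar for the Parikh image.

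**F2.** For fixed $n\ge2$, nonemptiness of order-$n$ word grammars is $(n-1)$-EXPTIME-hard [En, KO]. Whether a given letter occurs unboundedly often is decidable in $(n-1)$-EXPTIME [Pa2]. Hence so is infiniteness of the language.

**F3** [Pap]. Suppose an integer system $Ax=b$ has $p$ rows, $q$ columns and entries of absolute value at most $M$. If it has a solution in $\mathbb N^q$, it has one with entries at most $q(pM)^{2p+1}$.

**F4** ([Li]; stated in this form in [AMMS]). In time polynomial in $p$ one can build a Petri net with unit arc weights, and transitions labelled $a$ or $\varepsilon$, whose coverability language is $\{a^{2^{2^p}}\}$.

**F5** (from [BGG, Theorem 6.1.2]). The following tiling problem is 2-NEXPTIME-complete. The input is a tile set $\Theta$, relations $H,V\subseteq\Theta^2$, a number $\ell\ge1$ in unary, and tiles $\theta_0,\dots,\theta_{r-1}$, where $r<W:=2^{2^{\ell-1}}$. The question is whether the torus $\mathbb Z_W^2$ has a tiling that respects $H$ horizontally and $V$ vertically and whose first row begins with the given tiles.

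## 3. Short witnesses

Let $k=|\Sigma|$. A *move* is a context $c=(d,a,d')$ together with a vector $w\in\mathbb N^\Sigma$ such that $w\le\Psi(x)$ for some $x\in L_c$. It *dispatches* $a$ and has *effect* $w-e_a$. A *path* is a sequence of moves with matching states.

For $I\subseteq\Sigma$, a path from a given configuration is *$I$-legal* if, whenever it dispatches some $a\in I$, the current count of $a$ is positive. *Legal* means $\Sigma$-legal from the initial configuration. There are two kinds of witnesses.

* For a context $c$, a *$c$-witness* is a path whose last move has context $c$.
* For $y\in\{0\}\cup\{e_a:a\in\Sigma\}$, a *$y$-witness* is a path $\pi\lambda$ in which $\lambda$ is nonempty, starts and ends in the same state, and has effect at least $y$.

**Lemma 3.**

1. The state $d_f$ is reachable iff there is a legal $c$-witness for some $c$ ending in $d_f$.
2. There is an infinite run iff there is a legal $0$-witness.
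3. The program is unbounded iff there is a legal $e_a$-witness for some $a$, or a legal $c$-witness with $L_c$ infinite.

*Proof.* Increasing each $w$ to an actual Parikh image preserves witnesses, and the part $\lambda$ can be repeated. This proves all the "if" directions.

The converse in (1) is immediate, and in (2) it follows from Dickson's lemma. For (3), suppose the program is unbounded and no run uses an infinite $L_c$. The reachable configuration graph is then infinite and finitely branching. König's lemma gives an infinite run without repetitions, and Dickson's lemma gives an $e_a$-witness. ∎

We need a length bound that is independent of how many calls a handler posts.

**Lemma 4.** Consider a multigraph with at most $N$ vertices. Its edges have effects in $\mathbb Z^k$, with all entries at least $-1$. Let $y\in\{0,1\}^k$. If some nonempty closed walk at a vertex has effect at least $y$, then there is such a walk of length at most $(2N)^{2^{\mathrm{poly}(k)}}$.

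*Proof.* Let $\lambda$ be the given walk, and let $M_j$ be the largest $j$-th entry on its edges. Mark at most $N+k$ edge occurrences: one leaving each visited vertex, and one attaining each $M_j$. Repeatedly remove simple cycles from the unmarked stretches. The remaining closed walk $\lambda_0$ has length at most $(N+k+1)N$ and visits the same vertices. Any multiset of removed cycles can therefore be inserted into it.

Fix $T\ge1$, and consider only the coordinates with $M_j\le T$. On these coordinates the removed cycles have at most $(2NT+1)^k$ distinct effects. Requiring the total effect to be at least $y$ on these coordinates gives a solvable integer system in the cycle multiplicities. Add slack variables and apply F3. We obtain a closed walk $\lambda_T$ that contains all marked edges, meets the requirement, and has length less than
$$h(T):=(2kNT)^{Ck}$$
for an absolute constant $C$.

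Put $T_0=1$ and $T_{i+1}=h(T_i)$. One of the $k+1$ intervals $(T_i,T_{i+1}]$ with $0\le i\le k$ contains no $M_j$. Take $\lambda_{T_i}$ for this $i$. In each coordinate with $M_j>T_i$ we have $M_j>T_{i+1}$, so the effect there is at least $M_j-|\lambda_{T_i}|\ge1$. Finally, $\log T_{k+1}\le(2Ck)^{k+1}\log(2kN)$. ∎

**Proposition 5.** There is an explicit bound $\Lambda=(2|D|)^{2^{\mathrm{poly}(k)}}$ with the following property. If a legal $c$-witness or $y$-witness exists, then one exists that has length at most $\Lambda$ and whose vectors $w$ have entries at most $\Lambda+1$.

*Proof.* Fix $c$ or $y$. Let $f(i)$ be the supremum of the lengths of shortest $I$-legal witnesses, over all $|I|\le i$ and all starting configurations that have one. Set $f(-1)=1$.

Let $R=\max(1,f(i-1))$ and $N=|D|R^k$, and take an $I$-legal witness with $|I|\le i$. If it is a $y$-witness $\pi\lambda$, extend it to the $I$-legal infinite path $\pi\lambda^\omega$.

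Suppose some $a\in I$ has count at least $R$ before some move, and take the first such point. Delete loops on which the state and the $I$-counts repeat. This shortens the preceding part to at most $N$ moves. From that point there is still an $I$-legal witness, so there is an $(I\setminus\{a\})$-legal one of length at most $R$. The latter is $I$-legal, because the count of $a$ is at least $R$. The total length is at most $N+R$.

Otherwise, all moves start in $D\times[0,R)^I$. Loop deletion shortens a $c$-witness to at most $N$ moves. For a $y$-witness, $\lambda$ has zero effect on $I$. It is thus a closed walk in the graph of $I$-legal moves on $D\times[0,R)^I$. Shorten $\pi$ by loop deletion and $\lambda$ by Lemma 4.

In all cases $f(i)\le(2|D|R^k)^{2^{\mathrm{poly}(k)}}$. Iterating $k+1$ times gives $\Lambda$.

Now truncate all entries of the vectors $w$ at $\Lambda+1$. A truncated entry still exceeds the total number of dispatches in the witness. So legality and the inequality on the effect of $\lambda$ are preserved. ∎

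## 4. A type system that counts

Fix a sum grammar of size $g$ and a threshold $v$, and let $K=2|v|+2$. Write $x^+=\max(x,0)$.

### 4.1 Exact derivations

A *type* of sort $\kappa_1\to\cdots\to\kappa_r\to o$ has the form $A_1\to\cdots\to A_r\to o$. Each *bag* $A_i$ is a finite multiset of pairs $(f,\sigma)$, where $f\in\{0,1\}$ is a *flag* and $\sigma$ is a type of sort $\kappa_i$. An environment $\Gamma$ assigns a bag to each variable. The elements of these bags are its *bindings*.

A judgement is written $\Gamma\vdash t:\tau\triangleright u$. Its *output* $u$ lies in $\mathbb N^{\Sigma\cup\{\#\}}$, where $\#$ is a new symbol. The judgement has flag 1, and is called *active*, if $u\ne0$ or $\Gamma$ has a flag-1 binding. Otherwise it has flag 0. The rules are as follows.

* **(var)** $x:[(f,\sigma)]\vdash x:\sigma\triangleright0$.
* **(const)** $\vdash0:o\triangleright0$, and $\vdash a:o\triangleright0$, and $\vdash a:o\triangleright e_a$, and
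$$\vdash +:[(f,o)]\to[(f',o)]\to o\ \triangleright\ ff'e_\#.$$
* **(app)** Suppose $\Gamma_0\vdash s:[(f_1,\sigma_1),\dots,(f_p,\sigma_p)]\to\tau\triangleright u_0$, where $p\ge0$. Suppose that for each $i\ge1$ we have $\Gamma_i\vdash t:\sigma_i\triangleright u_i$ with flag $f_i$. Then $\sum\Gamma_i\vdash s\,t:\tau\triangleright\sum u_i$.
* **(rule)** If $F\bar x\to t$ is a rule and $x_1:A_1,\dots,x_r:A_r\vdash t:o\triangleright u$, then $\vdash F:A_1\to\cdots\to A_r\to o\triangleright u$.

A derivation chooses which letter occurrences to count. The symbol $\#$ records a sum both sides of which contribute. We call these derivations *exact*.

**Reduction and expansion.** A derivation for a ground term $F\bar s$ consists of a derivation for a rule body $t$, one *argument derivation* for each element of each bag of $F$, and a *spine*. The spine is the instance of (rule) for $F$ and the applications that follow it.

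Plugging the argument derivations into the (var) leaves for $\bar x$ gives a derivation for $t[\bar s/\bar x]$, with the same environment and output. Flags are preserved, since a binding of flag $f$ is replaced by a derivation of flag $f$. This *reduction* removes one instance of (rule) and keeps each argument derivation exactly once. Conversely, cutting out the derivations for the substituted terms turns a derivation for $t[\bar s/\bar x]$ into one for $F\bar s$.

**Lemma 6.** If $w\in⟦t⟧$ and $0\le v'\le w$, then $\vdash t:o\triangleright v'+(|v'|-1)^+e_\#$ has an exact derivation.

*Proof.* Induct on the evaluation of $t$. Constants are immediate, and nonterminals are handled by expansion. For a sum, split $v'=v_1+v_2$ below the values of the two summands. A new $\#$ is produced exactly when both $v_1$ and $v_2$ are nonzero. ∎

### 4.2 Few arguments have complex types

The *holes* of a type of order at most 1 are the flag-1 elements of its bags. Its *degree* is the number of holes, and it is *branching* if its degree is at least 2. A type of order 2 is *complex* if its bags together contain at least two flag-1 elements with branching types, counted with multiplicity.

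A subderivation is *exposed* if it does not lie within the premise of an instance of (rule).

**Lemma 7.** Let $\delta$ be an exact derivation of $\Gamma\vdash t:\tau\triangleright u$, where $t$ has order at most 1 and all its variables are ground.

1. If $\deg\tau$ plus the number of flag-1 bindings in $\Gamma$ is at least 2, then $u(\#)\ge1$.
2. A family of pairwise disjoint exposed subderivations with complex types has at most $(u(\#)-1)^+$ members.

*Proof.* Induct on the number of instances of (rule) and (const). Applying $t$ to fresh ground variables changes neither this number nor the quantity in (1). So assume that $t$ is ground. The cases of a variable, a letter and $0$ are immediate.

Let $t=t_1+t_2$. For (1), either one summand has two flag-1 bindings and induction applies, or both summands are active and the sum produces $\#$. For (2), every member lies within a summand. Use induction and $(x-1)^++(y-1)^+\le(x+y-1)^+$.

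Let $t=F\,t_1\cdots t_r$. Reduction and induction prove (1). They also prove (2) if no member ends on the spine, because all members then survive as disjoint exposed subderivations.

Otherwise, one member types a prefix $F\,t_1\cdots t_j$. Since this prefix has order 2, the remaining arguments have order at most 1. All other members lie within the argument derivations for these remaining arguments. Let $b_1,\dots,b_p$ be the $\#$-outputs of those derivations. At least two of them have branching types, so at least two $b_i$ are positive by (1). By induction, the family has at most
$$1+\sum_i(b_i-1)^+\le\sum_i b_i-1\le u(\#)-1$$
members. ∎

Call a bag *good* if it and all bags nested in it satisfy these conditions:

* **(G1)** There are at most $K$ flag-1 elements.
* **(G2)** No flag-0 element has a branching type.
* **(G3)** At most $K$ elements have complex types.

A type is good if its bags are good. A derivation is good if all its types and environment bags are good.

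**Lemma 8.** Every exact derivation for a closed ground term with output $|u|\le K$ is good.

*Proof.* Use the same induction. Constants and sums are immediate.

For $F\bar s$, the reduced derivation is good. The only additional types in the original derivation are on the spine. Their bags list the flags and types of disjoint closed argument derivations, and those types are good by induction. An active closed derivation has nonzero output, which gives (G1). Lemma 7(1) gives (G2), and Lemma 7(2) gives (G3).

Finally, each environment bag is contained in a bag of the type at the enclosing instance of (rule). ∎

### 4.3 Collapsed derivations

The *collapsed* system has the same rules, with two changes.

* In all bags, including nested ones, the flag-0 elements form a set. Addition is union on these elements.
* In (rule), the bags of the conclusion may contain additional, unused flag-0 elements.

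The definitions of Section 4.2 apply unchanged. Put $\hat v=v+(|v|-1)^+e_\#$.

**Proposition 9.** If $⟦S⟧$ contains a vector $w\ge v$, then $\vdash S:o\triangleright\hat v$ has a good collapsed derivation. If this judgement has any collapsed derivation, then $⟦S⟧$ contains such a vector.

*Proof.* For the first claim, take the exact derivation given by Lemmas 6 and 8. Collapse its types hereditarily, and keep one premise for each resulting flag-0 element. Discarded premises have no output and no flag-1 bindings. Their lost bindings can be restored at (rule). Goodness is preserved.

For the second claim, define $t\models(\tau,w)$ for closed $t$ and $w\in\mathbb N^\Sigma$, by induction on the sort.

* $t\models(o,w)$ means that $⟦t⟧$ contains a vector at least $w$.
* $s$ *supplies* a bag $A$ with $w$ if two conditions hold. First, $s\models(\sigma,0)$ for every $(0,\sigma)\in A$. Second, $w$ is a sum of vectors $w_i$, one for each occurrence $(1,\sigma_i)$ in $A$, with $s\models(\sigma_i,w_i)$.
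* $t\models(A\to\tau,w)$ means that $t\,s\models(\tau,w+w')$ whenever $s$ supplies $A$ with $w'$.

We claim that if $\Gamma\vdash t:\tau\triangleright u$ is derivable and each $s_x$ supplies $\Gamma(x)$ with $w_x$, then
$$t[\bar s/\bar x]\models\Big(\tau,\ u|_\Sigma+\sum_xw_x\Big).$$
Induct on the derivation. The cases (var) and (const) follow from the definitions.

In (app), the flag-1 bindings and their vectors are partitioned among the premises. Inactive premises receive the vector zero. By induction, the argument therefore supplies the required bag with the sum of the vectors of its premises.

In (rule), apply the induction hypothesis to the body and use $⟦t[\bar s/\bar x]⟧\subseteq⟦F\bar s⟧$. Unused flag-0 elements only strengthen the assumption on the arguments.

Applying the claim to $S$ finishes the proof. ∎

## 5. Proof of Theorem 2

By F1, it suffices to treat sum grammars of order $m=n-1$. From now on all derivations are collapsed. The letter $Q$ denotes a bound of the form $K^{2^{\mathrm{poly}(g)}}$, where the polynomial may increase from one use to the next.

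### 5.1 Sum grammars of order $m\ge3$

We count good types.

* A sort of order at most 1 has at most $(2K+2)^g$ good types. At most $(g+1)2^g$ of them are nonbranching.
* A sort of order 2 therefore has at most $2^Q$ good types.
* Only $Q$ of these are noncomplex. Such a type is specified by a multiplicity at most $K$ and a bit for each argument position and each nonbranching type, together with at most one branching element.
* A good bag over an order-2 sort consists of at most $K$ flag-1 elements, at most $K$ complex flag-0 elements, and a set of noncomplex flag-0 elements. There are only $2^Q$ such bags.

Thus a sort of order 3 also has only $2^Q$ good types. In general, a sort with $T$ good types has at most $(2K+2)^T$ good bags, so each further order adds at most one exponential. The number of good types and good environments is therefore at most $\exp_{m-2}(Q)$.

Compute by saturation all judgements that have good derivations and output of size at most $K$, for the nonterminals and the subterms of rule bodies. To test an instance of (app), process the elements of the bag one at a time, keeping the set of attainable partial sums of environments and outputs. The total time is $\exp_{m-2}(Q)$. By Proposition 9, this proves Theorem 2(3).

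### 5.2 Derivations at order $m\le2$

First put every rule into the form
$$F\,\bar z\to h\,(H_1\bar z)\cdots(H_s\bar z),$$
where the $H_i$ are nonterminals and $h$ is a nonterminal, a terminal or a parameter. To do so, replace each argument $t_i$ by $H_i\bar z$, add the rule $H_i\,\bar z\,\bar y\to t_i\,\bar y$ with fresh ground variables $\bar y$, and normalise the new rule recursively. This takes polynomial time and preserves order and values.

Call a derivation *tame* if all its bags satisfy (G2). By Proposition 9, we may search for a tame derivation of $\vdash S:o\triangleright\hat v$.

A *statement* is a judgement $\vdash F:\tau\triangleright u$ for a nonterminal $F$. We view a derivation as a tree of statements. One inference of a statement $J$ consists of:

* a rule of the above form;
* a typing of $h$, which is a statement $J_h$, the *head premise*, if $h$ is a nonterminal;
* for each element $c=(f,\sigma_c)$ of the $i$-th bag of $h$, an *argument premise* $J_c$ of the form $\vdash H_i:C_1\to\cdots\to C_r\to\sigma_c\triangleright u_c$, where the $C_j$ are the bags for $\bar z$.

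The *items* of a statement are the flag-1 bindings of its parameters and the individual units of its output. A binding has the degree of its type, a letter has degree 0, and $\#$ has degree 2. For a statement or a collection of items $X$, define:

* $|X|$, the number of items;
* $\beta(X)$, the number of items of degree at least 2;
* $\chi(X)$, the sum of $1-\deg$ over the items.

Let $I_c$ be the *inner* items of $J_c$, namely those from the $C_j$ and from $u_c$. The other items of $J_c$ are the $d_c:=\deg\sigma_c$ holes of $\sigma_c$, each of degree 0. The element $c$ has flag 1 exactly when $I_c\ne\emptyset$, and we then call $c$ active.

Let $I_0$ consist of the output units and the flag-1 binding, if any, in the typing of $h$. The items of $J$ are the disjoint union of $I_0$ and the $I_c$.

**Lemma 10.** In a tame derivation, every statement $J$ satisfies the following.

1. If $|J|\ge1$, then $\chi(J)=1$. Equivalently, the degrees of its items sum to $|J|-1$.
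2. Each premise $J'$ has $|J'|\le\max(|J|,1)$, has $\beta(J')\le\beta(J)$, and has output at most that of $J$.
3. $\sum_{J'}(\beta(J')-1)^+\le(\beta(J)-1)^+$, where the sum ranges over the premises.

*Proof.* (1) Induct on the derivation. For active $c$, induction gives
$$\chi(I_c)=1-d_c. \tag{$*$}$$
If $h$ is a nonterminal, then $\chi(J)=\chi(J_h)$ by $(*)$, and $J$ has items iff $J_h$ does.

Otherwise all arguments are ground, and $\chi(J)=\chi(I_0)+p$, where $p$ is the number of active $c$. Either $I_0$ is a single item of degree $p$, or $I_0$ is empty and $p\le1$. For a flag-0 parameter, the last inequality is tameness. Both alternatives give (1).

(2) and (3). The claim about outputs is clear. An inactive $J_c$ has only degree-0 items, hence at most one by (1). Also $\beta(J_c)=\beta(I_c)$ for every $c$. If $h$ is not a nonterminal, all $d_c$ vanish and the claims follow.

Suppose $h$ is a nonterminal. Then $|J_h|=|I_0|+p\le|J|$. For active $c$, part (1) gives $d_c\le|J_h|-1\le|J|-|I_c|$, so $|J_c|\le|J|$. By $(*)$, $d_c\ge2$ implies $\beta(I_c)\ge1$. Hence
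$$\beta(J_h)+\sum_c(\beta(J_c)-1)^+\le\beta(J).$$
This completes (2), and gives (3) when $\beta(J_h)\ge1$. When $\beta(J_h)=0$, use $\sum_c\beta(J_c)\le\beta(J)$. ∎

In particular, every statement in a tame derivation of $\vdash S:o\triangleright\hat v$ has at most $K$ items, each of degree less than $K$.

### 5.3 Sum grammars of order 1

All parameters are ground. A statement with at most $K$ items takes $\mathrm{poly}(g)\log K$ bits, and $\beta(J)$ is its $\#$-output. The $\beta$-values of the premises thus sum to at most $\beta(J)$.

A derivable statement with $\beta=0$ has at most one item, and all its premises have $\beta=0$. Compute the table of these statements by saturation, in time $2^{\mathrm{poly}(g)}$.

To verify a statement $J$ with $\beta(J)>0$, guess a rule and a typing of its head. Guess the argument premises one at a time, checking their flags and keeping running sums of their bindings and outputs. Treat each premise $J'$, including the head premise, as follows.

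* If $\beta(J')=0$, consult the table.
* If $0<\beta(J')\le\beta(J)/2$, verify $J'$ recursively.
* Otherwise, store $J'$. There is at most one such premise.

Check that the sums justify $J$. Then replace $J$ by the stored premise, if there is one, and continue in the same space.

The recursion depth is $O(\log K)$. This proves Theorem 2(1).

### 5.4 Sum grammars of order 2

Call a statement *small* if $\beta\le1$, and *large* otherwise. By the count in Section 5.1, at most $Q$ distinct small statements can occur. We will show that some derivation has at most $Q$ large nodes.

A *star* is a statement with output zero and a distinguished flag-1 binding, its *centre*, such that all other items have degree 0. These other items are its *rays*. By Lemma 10(1), a tamely derivable star has as many rays as its centre has holes.

Suppose the holes and the rays are each numbered $1,\dots,d$. For any $d'\ge0$ and any map $\pi:\{1,\dots,d'\}\to\{1,\dots,d\}$, define a star $J^\pi$ with $d'$ holes and $d'$ rays. Its $j$-th hole has the argument position of hole $\pi(j)$. Its $j$-th ray is a copy of ray $\pi(j)$. All flag-0 elements, in the statement and in the centre's type, are unchanged.

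**Lemma 11.** If a star $J$ has a tame derivation, its holes and rays can be numbered so that every $J^\pi$ has a tame derivation.

*Proof.* We pair holes with rays by induction on the derivation. When premises are omitted below, their flag-0 bindings are retained using (rule).

Suppose first that the centre is the binding of the head $h$. There is one active argument premise per hole. Each contains at least one ray, hence exactly one. Pair them accordingly. To derive $J^\pi$, repeat or omit these premises as $\pi$ prescribes.

Otherwise the centre lies in some $I_c$, and $J_c$ is a star. If $h$ is not a nonterminal, then it is either $+$ with output zero or a flag-0 parameter. It cannot be a ray, since a ray has no active arguments. So $c$ is the only active element and contains all the items. Apply induction to $J_c$.

Finally, let $h$ be a nonterminal. By Lemma 10(1), every other active element $c'$ has exactly one inner item, which is a ray of $J$, and has $d_{c'}=0$. Thus $J_h$ is a star with centre $c$, and its rays are these elements $c'$.

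Apply induction to both $J_c$ and $J_h$. A hole of the centre is paired in $J_c$ either with a ray of $J$ or with a hole of $\sigma_c$. In the second case, follow the pairing of $J_h$ to an element $c'$, and take its ray. This pairs the holes and rays of $J$.

Given $\pi$, use $J_c^\pi$. Reindex $J_h$ by those entries of $\pi$ that fall under the second case, and use one copy of the corresponding $J_{c'}$ for each such entry. Keep the inactive premises. These premises derive $J^\pi$. ∎

**Lemma 12.** If $\vdash S:o\triangleright\hat v$ has a tame derivation, it has one with at most $Q$ large nodes.

*Proof.* Choose a tame derivation with the fewest large nodes. By Lemma 10, the large nodes, if any, form a subtree that contains the root and has at most $K$ leaves. Along each branch, $|J|$, $\beta(J)$ and the output never increase. Each branch therefore splits into at most $3K$ *stretches* on which all three are constant. It suffices to bound the length of a stretch by $Q$.

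Let $J_0,J_1,\dots$ be a stretch, where $J_{l+1}$ is a premise of $J_l$. By Lemma 10(3), the other premises of $J_l$ are small. There are two kinds of steps.

*Argument steps.* Here $J_{l+1}$ is an argument premise. It receives all branching bindings of $J_l$ unchanged. The inference remains valid if we replace these bindings, in both statements, by the same equally large family of branching bindings on the parameters of $J_l$.

*Head steps.* Here $J_{l+1}$ is the head premise. Since the item count and the output are constant, each active argument premise has exactly one inner item, and this item is a binding. By $(*)$, these premises give a degree-preserving bijection between the flag-1 bindings of $J_l$ and those of $J_{l+1}$. Each such premise is a star. Its centre is the old binding, and its rays are the holes of the new binding. Lemma 11 pairs the old holes with the new holes.

We can thus follow each branching binding, and each of its holes, along the stretch. Call the resulting sequence of bindings a *thread*. At time $l$, a thread $p$ is described by:

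* its label $\mathrm{lab}_p(l)$, which consists of its parameter and the flag-0 part of its type;
* the argument positions $\mathrm{pos}_p(l,x)$ of its holes $x$.

Define the *profile* of $p$ at time $l$ as
$$\Big(\mathrm{lab}_p(0),\ \mathrm{lab}_p(l),\ \{(\mathrm{pos}_p(0,x),\mathrm{pos}_p(l,x)):x\text{ a hole of }p\}\Big).$$
The last component is a set, so there are only $2^{\mathrm{poly}(g)}$ profiles.

The *signature* at time $l$ consists of $J_l$ with its branching bindings deleted, together with the set of profiles at time $l$. There are at most $Q\cdot2^{2^{\mathrm{poly}(g)}}$ signatures, which is again a bound of the form $Q$.

Suppose times $i<j$ have the same signature. For each thread $p$, choose a thread $q$ whose profile at time $i$ equals the profile of $p$ at time $j$. Then choose a map $\pi$ from the holes of $p$ to the holes of $q$ with
$$\mathrm{pos}_q(0,\pi x)=\mathrm{pos}_p(0,x),\qquad \mathrm{pos}_q(i,\pi x)=\mathrm{pos}_p(j,x).$$
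For $0\le l\le i$, obtain $J'_l$ from $J_l$ by replacing the binding of each thread $p$. The new binding has label $\mathrm{lab}_q(l)$ and hole positions $\mathrm{pos}_q(l,\pi x)$. By construction, $J'_0=J_0$ and $J'_i=J_j$.

Each $J'_l$ with $l<i$ follows from $J'_{l+1}$ and small derivable premises. For an argument step this was noted above. For a head step, use as the premise for $p$ the star belonging to $q$, reindexed by $\pi$. It is derivable by Lemma 11, and its derivation contains only small statements by Lemma 10(2).

We have replaced $j$ steps by $i$ steps and reduced the number of large nodes, a contradiction. So the signatures along a stretch are distinct. ∎

A positive instance therefore has a derivation with at most $Q$ distinct statements. Guess a list of these statements, each with an inference from earlier ones. Every statement and every inference has a description of size at most $Q$, and checking takes time polynomial in the size of the list. This proves Theorem 2(2) and completes the proof of Theorem 2. ∎

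## 6. Upper bounds in Theorem 1

We decide the complementary problems. By Lemma 3 and Proposition 5, it suffices to find a legal witness of length at most $\Lambda$ whose posts have entries at most $\Lambda+1$.

Checking one move is a threshold query with $|v|\le k(\Lambda+1)$. Both $K$ and $K^{2^{\mathrm{poly}(g)}}$ are therefore doubly exponential in the size of the program. The infiniteness test in Lemma 3(3) takes $(n-1)$-fold exponential time by F2.

* **Order $n\le2$.** Guess the witness move by move. Store the current configuration, the configuration at the start of $\lambda$, and a step counter. This data and the queries take exponential space. Savitch's theorem gives EXPSPACE.
* **Order $n=3$.** Guess the witness and certificates for its doubly exponentially many queries. Only positive answers are needed, so this is a 2-NEXPTIME algorithm.
* **Order $n\ge4$.** Enumerate the triply exponentially many candidate witnesses. Each query takes time $\exp_{n-3}(\exp_2(\mathrm{poly}))=\exp_{n-1}(\mathrm{poly})$. Since $n-1\ge3$, the whole algorithm runs in $(n-1)$-EXPTIME. ∎

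## 7. Lower bounds in Theorem 1

For $n\le2$, hardness is proved in [GM].

For $n\ge4$, take a word grammar and replace its letters by the identity, so that its language is $\emptyset$ or $\{\varepsilon\}$. Use it for the only context leaving $d_0$, which dispatches an initially pending handler and leads to $d_f$. In $d_f$, let another initially pending handler post itself twice. Each of unsafety, nontermination and unboundedness is then equivalent to nonemptiness, and F2 applies.

For $n=3$ we reduce from the tiling problem F5. Let $N=W^2=2^{2^\ell}$ and $M=N-1$, and identify the cell $(x,y)$ with the number $x+Wy$.

**Proposition 13.** In polynomial time one can construct an order-2 sum grammar over one letter such that $⟦S⟧\subseteq[0,3N^4]$, and $3N^4\in⟦S⟧$ iff a tiling exists.

*Proof.* The grammar guesses a tiling and stores, for each tile, a table of the cells that carry it. A lookup of cell $i$ selects an arbitrary entry $j$ of a table. Its value falls short of the maximum by $N(i-j)^2$. A single threshold therefore checks all lookups at once.

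**Booleans and registers.** Call a ground term *true* if its value set is $\{0\}$, and *false* if its value set is empty. On such terms, $+$ is conjunction and $\sqcup$ is disjunction.

An *address* $p\in\{0,1\}^\ell$, most significant bit first, is passed as $2\ell$ ground arguments. We use $(0,\Omega)$ for the bit 1 and $(\Omega,0)$ for the bit 0.

A *register holding* $i\in[0,M]$ is a pair $C=(C^0,C^1)$ of order-1 terms. The term $C^b\,p$ is true if bit number $p$ of $i$ equals $b$, and false otherwise.

Consider a quantified Boolean formula over address bits and atoms "bit $q$ of $C$ equals $b$". Put it in negation normal form and introduce one nonterminal per subformula. A universal quantifier becomes a sum of two calls, and an existential quantifier becomes a choice between two calls. The resulting rules have polynomial size and order 2.

Let $\Phi^1$ implement a formula $\varphi(C,p)$, and let $\Phi^0$ implement its negation. Then $(\Phi^0C,\Phi^1C)$ is a register whose bit $p$ is $\varphi(C,p)$. In this way we obtain:

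* a register $Z$ holding 0;
* tests $\mathit{Last}\,C$ and $\mathit{NotLast}\,C$ for whether $C$ holds $M$;
* the increment $\mathit{inc}\,C$, which flips bit $p$ iff all lower bits are 1;
* the torus neighbours $\mathit{right}\,C$ and $\mathit{up}\,C$, which increment the lower and the upper half of the bits, respectively, modulo $W$.

**Numerals.** For $0\le j\le\ell$, the nonterminal $D_j$ takes an address prefix $p$ of length $j$. The rules are
$$\begin{aligned}
D_\ell\,C\,p\,x\,y\,z&\to z+z+\big((C^1p+x)\sqcup(C^0p+y)\big),\\
D_j\,C\,p\,x\,y\,z&\to D_{j+1}\,C\,(p0)\,x\,y\,\big(D_{j+1}\,C\,(p1)\,x\,y\,z\big)\qquad(j<\ell),\\
\mathit{Num}\,C\,x\,y&\to D_0\,C\,x\,y\,0 .
\end{aligned}$$
This is Horner's rule. If $C$ holds $i$ and the arguments have unique values $x$ and $y$, then $\mathit{Num}\,C\,x\,y$ has the unique value $ix+(M-i)y$. In particular, $\alpha:=\mathit{Num}\,Z\,a\,a+a$ has the unique value $N$.

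**Tables.** Let $\mathit{Emp}:o\to o\to o$ have no rules, and add
$$\begin{aligned}
\mathit{Ins}\,C\,T\,x\,y&\to T\,x\,y,\\
\mathit{Ins}\,C\,T\,x\,y&\to \mathit{Num}\,C\,x\,y+\mathit{Num}\,C\,(\mathit{Num}\,C\,0\,\alpha)\,0,\\
\mathit{Ask}\,C\,T&\to T\,(\mathit{Num}\,C\,\alpha\,0)\,(\mathit{Num}\,C\,0\,\alpha)+\mathit{Num}\,C\,(\mathit{Num}\,C\,0\,\alpha)\,0\\
&\qquad+\mathit{Num}\,C\,\alpha\,\alpha+\mathit{Num}\,C\,\alpha\,\alpha+\alpha .
\end{aligned}$$
A term built from $\mathit{Emp}$ by insertions $\mathit{Ins}\,C$ represents the set of inserted register values.

Suppose $C$ holds $i$ and $T$ represents $X$. Write $i'=M-i$ and $j'=M-j$. The values of $\mathit{Ask}\,C\,T$ are, for $j\in X$,
$$N\,(ij+i'j'+jj'+ii'+2M+1)=N\big(N^2-(i-j)^2\big).$$
The equality follows from $(i'+j)(i+j')=M^2-(i-j)^2$. Every value is at most $N^3$, and $N^3$ is attained iff $i\in X$.

**Guessing and checking.** Use one table parameter $T_\theta$ per tile. Write $\bar T[\theta]$ for $\bar T$ with $T_\theta$ replaced by $\mathit{Ins}\,C\,T_\theta$. Add the rules
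$$\begin{aligned}
S&\to B_0\,Z\,\mathit{Emp}\cdots\mathit{Emp},\\
B_j\,C\,\bar T&\to B_{j+1}\,(\mathit{inc}\,C)\,\bar T[\theta_j]&&(j<r),\\
B_r\,C\,\bar T&\to \mathit{NotLast}\,C+B_r\,(\mathit{inc}\,C)\,\bar T[\theta]&&(\theta\in\Theta),\\
B_r\,C\,\bar T&\to \mathit{Last}\,C+\mathit{Chk}\,Z\,\bar T[\theta]&&(\theta\in\Theta).
\end{aligned}$$
For all $(\theta,\theta')\in H$ and $(\theta,\theta'')\in V$, also add
$$\begin{aligned}
\mathit{Chk}\,C\,\bar T\to{}&\mathit{Ask}\,C\,T_\theta+\mathit{Ask}\,(\mathit{right}\,C)\,T_{\theta'}+\mathit{Ask}\,(\mathit{up}\,C)\,T_{\theta''}\\
&+\big(\mathit{Last}\,C\sqcup(\mathit{NotLast}\,C+\mathit{Chk}\,(\mathit{inc}\,C)\,\bar T)\big).
\end{aligned}$$
All parameters have order at most 1, so the grammar has order 2.

In every completed evaluation, the $B$-rules insert each cell into exactly one table, and they respect the initial tiles. Every such assignment of tiles can be produced. The $\mathit{Chk}$-rules then make exactly $3N$ lookups, and nothing else contributes to the value.

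The total is therefore at most $3N^4$. For a given assignment, this value is attainable iff the rules can be chosen so that every requested cell lies in the requested table. That holds exactly when the assignment is a tiling. ∎

**Safety.** Convert this sum grammar into an order-3 word grammar as in Section 2. Use it for an initial handler that runs once and posts instances of $a$.

The program then simulates the net of F4 for $p=\ell+2$, so that $2^{2^p}=N^4$. There is one handler name per place, and the initial marking is in the buffer. To simulate a transition, the finite control does the following.

1. It dispatches one instance for each input place.
2. If the transition is labelled $a$, it dispatches three instances of $a$.
3. It dispatches a permanent auxiliary handler, which reposts itself and posts the output places.

The dispatches in (1) and (2) post nothing. Between transitions, the control may instead consume the final marking and enter $d_f$. All unused contexts have the empty language.

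By F4, $d_f$ is reachable iff the initial handler can post at least $3N^4$ instances of $a$. By Proposition 13, this holds iff a tiling exists. So unsafety is 2-NEXPTIME-hard. All languages of this program are finite.

**Termination and boundedness.** Let $\Lambda$ be the bound of Proposition 5 for the program just constructed. Choose a polynomially bounded $q$ with $2^{2^q}\ge\Lambda$.

Add a new first step that posts exactly $2^{2^q}$ instances of a handler $\mathit{fuel}$, using the term $\alpha$ with $q$ in place of $\ell$. Using intermediate states, require one dispatch of $\mathit{fuel}$ after each original step. In $d_f$, allow a new, initially pending handler to post itself twice without using fuel.

If $d_f$ was reachable, it is still reachable, and the new program is nonterminating and unbounded. Otherwise its runs have bounded length. Since its languages are finite, it is then terminating and bounded.

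Hence nontermination and unboundedness are also 2-NEXPTIME-hard at order 3. This completes the proof of Theorem 1. ∎
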